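\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\mc{\mathscr}
\newcommand\expcomp[1]{\mc{E}\langle #1\rangle}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{Prime Graphs and the Exchange of Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Li's theorem that the species of
connected graphs is the exponential composition of the species of prime
graphs. One observation about shortest walks, applied twice, does all the
work. The theorems of Sabidussi on factorizations and automorphisms are not
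assumed, and come out as consequences. We also derive Li's formula for the
cycle index of an exponential composition by a direct count, and invert it.
\end{abstract}

\maketitle

\section{Introduction}

Every connected graph is a Cartesian product of prime graphs
(Definition~\ref{dfn-product}). Sabidussi~\cite{sabidussi} and
Vizing~\cite{vizing} proved that the factors are unique up to order and
isomorphism. Starting from the arithmetic product of Maia and
M\'endez~\cite{arith}, Li~\cite{li} introduced the exponential composition of
species (Definition~\ref{dfn-expcomp}) and showed that the species
$\mc{G}^c$ of connected graphs and $\mc{P}$ of prime graphs are related by
\[
  \mc{G}^c=\expcomp{\mc{P}}
\]
(Theorem~\ref{thm-main}). This identity is stronger than uniqueness of the
factors. It says that each prime coordinate, viewed as a partition of the
vertex set, is determined by the graph. Li's proof quotes from Sabidussi both
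the uniqueness of the factors and the description of the automorphisms of a
product (see also Imrich~\cite{imrich} and Miller~\cite{miller}). It then
combines them by means of molecular species, exponentiation groups and an
addition law for $\expcomp{F}$.

The simplest earlier treatment of these two inputs known to us is that of
Hammack, Imrich and Klav\v{z}ar~\cite[Chapter~6]{handbook}, which is followed
by Boiko et al.~\cite{loops}. It has two stages. In the first, one shows that
layers (the copies of the factors in a product) are convex and that convex
subgraphs are subproducts. Hence two prime factorizations have the same
layers through a given vertex, which gives uniqueness of the factors. In the
second, one shows that the matching of layers does not depend on the vertex
and that it respects the coordinates. The tools are the distance formula and
the squares spanned by edges of different factors. Another approach recovers
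the coordinates of a vertex as its nearest points in the layers; see
Tardif~\cite{tardif} and Imrich and Peterin~\cite{directed}.

Our proof has a single stage. We observe that a set on which one coordinate
is constant is closed under exchanging the coordinates of any other
factorization (Lemma~\ref{lem-exchange}). Two applications of this fact show
that a prime coordinate is a function of one coordinate of any other
factorization (Lemma~\ref{lem-euclid}). The theorem then follows just as
unique factorization of integers follows from Euclid's lemma. The argument
needs no distance formula, no squares, no nearest points, no comparison of
parallel layers and no groups. It is contained in Section~\ref{sec-graphs}
and quotes no result.

Several ingredients are old. Lemma~\ref{lem-exchange} is a case of the fact
that convex subgraphs are subproducts~\cite[Lemma~6.5]{handbook}, and its use
on a prime layer is the key step of the first stage above. Exchanges of
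coordinates are the decomposition functions of Chang, J\'onsson and
Tarski~\cite{cjt}, whose strict refinement property was established for
Cartesian products of connected graphs by Iskander~\cite{iskander}. The
saving comes from the second application of Lemma~\ref{lem-exchange}, to a
set transverse to the layer, which replaces the whole second stage.

Section~\ref{sec-cycle} is not needed for the main theorem. There we give a
short proof of Li's cycle index formula (Theorem~\ref{thm-cycle}), using the
cycle products of Palmer and Robinson~\cite{palmer}. Li asked for an explicit
inverse of the exponential composition, and Corollary~\ref{cor-inverse}
provides one at the level of cycle indices.

\subsection{Species and Rectangles}

We use the language of species as in~\cite{species-book}. To prove that two
species $F$ and $H$ are equal is to give bijections $F[U]\to H[U]$, for all
finite sets $U$, that commute with relabeling.

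If $\pi$ is a partition of $U$ and $x\in U$, then $\pi(x)$ denotes the block
containing $x$. A partition $\rho$ \emph{refines} $\pi$ if each block of
$\rho$ lies in a block of $\pi$.

\begin{dfn}[Maia and M\'endez]
A \emph{$k$-rectangle} on a nonempty finite set $U$ is a tuple of partitions
$(\pi_1,\dots,\pi_k)$ of $U$ such that $x\mapsto(\pi_1(x),\dots,\pi_k(x))$ is
a bijection from $U$ to $\pi_1\times\cdots\times\pi_k$. We call the
$\pi_i(x)$ the \emph{coordinates} of $x$. The case $k=0$ occurs exactly when
$|U|=1$.
\end{dfn}

For $l\ne i$, each block of $\pi_l$ meets every block of $\pi_i$. So
\begin{equation}\label{eq-independent}
  \text{if $\pi_i$ has at least two blocks and $\pi_l$ refines $\pi_i$,
  then $l=i$.}
\end{equation}

\begin{dfn}[Li]\label{dfn-expcomp}
Let $F$ be a species with $F[\emptyset]=\emptyset$. An
$F^{\boxdot k}$-structure on $U$ is a tuple
$((\pi_1,f_1),\dots,(\pi_k,f_k))$, where $(\pi_1,\dots,\pi_k)$ is a
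$k$-rectangle on $U$ and $f_i\in F[\pi_i]$. A subgroup $A$ of
$\mathfrak{S}_k$ acts by permuting the entries of these tuples, and
$F^{\boxdot k}/A$ is the species of orbits. If also $F[1]=\emptyset$, the
\emph{exponential composition} of $F$ is
\[
  \expcomp{F}=\sum_{k\ge0}F^{\boxdot k}/\mathfrak{S}_k .
\]
\end{dfn}

When $F[1]=\emptyset$, the $\pi_i$ are distinct by~\eqref{eq-independent}.
An $\expcomp{F}$-structure is therefore just a set
$\{(\pi_1,f_1),\dots,(\pi_k,f_k)\}$.

\section{Factorizations of Connected Graphs}\label{sec-graphs}

\subsection{Cartesian Product of Graphs}

Our graphs are finite, simple and nonempty.

\begin{dfn}\label{dfn-product}
The \emph{Cartesian product} $G_1\odot\cdots\odot G_k$ has vertex set
$V(G_1)\times\cdots\times V(G_k)$. Two vertices are adjacent if one is
obtained from the other by a \emph{$G_i$-step} for some $i$, that is, by
moving the $i$th coordinate along an edge of $G_i$ and keeping the others
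fixed. A connected graph is \emph{prime} if it has at least two vertices and
is not isomorphic to a product of two graphs with at least two vertices each.
\end{dfn}

A product is connected if and only if all its factors are.

\begin{dfn}
A \emph{factorization} of a graph $G$ on $U$ is a set
$\{(\pi_1,G_1),\dots,(\pi_k,G_k)\}$, where $(\pi_1,\dots,\pi_k)$ is a
rectangle on $U$, each $G_i$ is a graph on the set $\pi_i$ with at least two
vertices, and the coordinates identify $G$ with $G_1\odot\cdots\odot G_k$.
It is \emph{prime} if every $G_i$ is prime.
\end{dfn}

\subsection{Exchange of Coordinates}

Let $\{(\pi_i,G_i)\}$ and $\{(\rho_j,H_j)\}$ be two factorizations of the
same connected graph. For vertices $x$ and $y$, let $e_j(x,y)$ be the vertex
obtained from $y$ by replacing its coordinate $\rho_j(y)$ with $\rho_j(x)$
and keeping its other $\rho$-coordinates.

\begin{lem}\label{lem-exchange}
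A block of $\pi_i$ that contains $x$ and $y$ also contains $e_j(x,y)$.
\end{lem}

\begin{proof}
Take a shortest walk from $y$ to $x$. Perform its $H_j$-steps first and its
other steps afterwards, each in their original order. This gives a shortest
walk $W$ from $y$ to $x$ that passes through $e_j(x,y)$. Now read $W$ in the
$\pi$-coordinates. Since $\pi_i(x)=\pi_i(y)$, omitting all its $G_i$-steps
still leaves a walk from $y$ to $x$. As $W$ is shortest, it has no such
steps, so $\pi_i$ is constant along $W$.
\end{proof}

\begin{lem}\label{lem-euclid}
If $G_i$ is prime, then some $\rho_j$ refines $\pi_i$.
\end{lem}

\begin{proof}
Let $L$ be a set of vertices obtained by fixing all $\pi$-coordinates except
the $i$th. It induces a copy of $G_i$ and meets every block of $\pi_i$. Being
an intersection of blocks, $L$ is closed under every $e_j$, by
Lemma~\ref{lem-exchange}. Changing one coordinate at a time, we see that in
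the $\rho$-coordinates $L$ is the full product of its projections
$\rho_j(L)$. So $G_i$ is isomorphic to the product of the subgraphs of the
$H_j$ induced on these projections. Since $G_i$ is prime, there is a $j$ such
that all $\rho_l$ with $l\ne j$ are constant on $L$.

Given any vertex $x$, choose $y\in L$ with $\pi_i(y)=\pi_i(x)$. By
Lemma~\ref{lem-exchange} again,
\[
  \pi_i(x)=\pi_i(e_j(x,y)).
\]
The vertex $e_j(x,y)$ depends only on $\rho_j(x)$, because its other
$\rho$-coordinates are the constants just found. Hence $\pi_i(x)$ depends
only on $\rho_j(x)$.
\end{proof}

\subsection{The Species of Prime Graphs}

\begin{thm}[Li]\label{thm-main}
There is an isomorphism of species $\mc{G}^c=\expcomp{\mc{P}}$.
\end{thm}

\begin{proof}
An $\expcomp{\mc{P}}$-structure on $U$ is a prime factorization of exactly
one graph on $U$, namely its product, and this graph is connected. The
resulting map $\expcomp{\mc{P}}[U]\to\mc{G}^c[U]$ commutes with relabeling.
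We must show that each connected graph $G$ on $U$ has exactly one prime
factorization.

There is at least one. Indeed, $G$ has a factorization with at most one
factor, and none with more than $\log_2|U|$ factors. A factorization with the
most factors is prime, since a factor that is not prime could be split.

Let $\{(\pi_i,G_i)\}$ and $\{(\rho_j,H_j)\}$ be two prime factorizations, and
fix $i$. By Lemma~\ref{lem-euclid}, some $\rho_j$ refines $\pi_i$, and in
turn some $\pi_l$ refines $\rho_j$. Then $l=i$ by~\eqref{eq-independent}, so
$\pi_i=\rho_j$. Moreover $G_i=H_j$, because in each of these graphs two
distinct blocks are adjacent exactly when an edge of $G$ joins them. Thus
each factorization is contained in the other.
\end{proof}

\begin{rem}
The classical theorems follow at once. An isomorphism between two products of
prime graphs carries the defining factorization of one to that of the other,
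by uniqueness. It therefore consists of a bijection between the factors and
an isomorphism between each pair of matched factors. In particular, the prime
factors are unique up to order and isomorphism, and for a prime graph $P$ the
group $\aut(P^k)$ is the wreath product of $\aut(P)$ with $\mathfrak{S}_k$,
acting on $V(P)^k$.
\end{rem}

\section{Cycle Indices}\label{sec-cycle}

\subsection{Cycle Index of Exponential Composition}

For a permutation $\beta$ with cycle lengths $\lambda_1,\lambda_2,\dots$, put
$p_\beta=p_{\lambda_1}p_{\lambda_2}\cdots$. The cycle index of a species $F$
with $F[\emptyset]=\emptyset$ is
\[
  Z_F=\sum_{n\ge1}\frac1{n!}\sum_{\beta\in\mathfrak{S}_n}
      \fix F[\beta]\;p_\beta .
\]

\begin{dfn}
For $\beta\in\mathfrak{S}_n$ and $r\ge1$, let $\beta^{(r)}$ be the
permutation
\[
  (v_1,\dots,v_r)\mapsto(\beta v_r,v_1,\dots,v_{r-1})
\]
of $[n]^r$. Define a bilinear product $\boxtimes$ and linear operators $I_r$
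on series without constant term by
\[
  p_\beta\boxtimes p_\gamma=p_{\beta\times\gamma},
  \qquad I_r(p_\beta)=p_{\beta^{(r)}},
\]
where $\beta\times\gamma$ acts coordinatewise on pairs.
\end{dfn}

The product $\boxtimes$ is commutative and associative, with unit $p_1$. It
is the product used in~\cite{arith,li}, and the $I_r$ are the operators of
Palmer and Robinson~\cite{palmer}. To recover the numerical description of
$I_r$ given in~\cite{li}, let $g=\gcd(r,l)$. The $l$th power of $\beta^{(r)}$
permutes the $r$ positions in $g$ cycles, and a trip around any one of them
applies $\beta^{l/g}$. So this power has $(\fix\beta^{l/g})^g$ fixed points,
and M\"obius inversion gives the number of cycles of $\beta^{(r)}$ of each
length.

Li states the next theorem for $F$ concentrated on one cardinality, writing
its right-hand side as $Z(A)\ast Z_F$. We do not need that restriction.

\begin{thm}[Li]\label{thm-cycle}
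Let $F[\emptyset]=\emptyset$ and let $A$ be a subgroup of $\mathfrak{S}_k$.
Then
\[
  Z_{F^{\boxdot k}/A}=\frac1{|A|}\sum_{\alpha\in A}
  I_{r_1}(Z_F)\boxtimes\cdots\boxtimes I_{r_d}(Z_F),
\]
where $r_1,\dots,r_d$ are the cycle lengths of $\alpha$.
\end{thm}

\begin{proof}
Let $\delta\in\mathfrak{S}_N$, and consider the pairs
$(\alpha,s)\in A\times F^{\boxdot k}[N]$ with $\delta s=\alpha s$. An
$A$-orbit fixed by $\delta$ accounts for $|A|$ such pairs, and any other
orbit for none. Hence $Z_{F^{\boxdot k}/A}$ is the average over $\alpha\in A$
of
\[
  T_\alpha=\sum_{N\ge1}\frac1{N!}\sum_{(\delta,s)}p_\delta ,
\]
where the inner sum is over those $\delta\in\mathfrak{S}_N$ and
$s=((\pi_i,f_i))_i\in F^{\boxdot k}[N]$ for which $\delta$ carries each
$(\pi_i,f_i)$ to $(\pi_{\alpha(i)},f_{\alpha(i)})$.

Number the $n_i$ blocks of each $\pi_i$ in all possible ways, and compensate
by dividing by $n_1!\cdots n_k!$. A numbered pair $(\delta,s)$ amounts to a
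bijection $[N]\to[n_1]\times\cdots\times[n_k]$, structures $f_i\in F[n_i]$,
and bijections $\beta_i:[n_i]\to[n_{\alpha(i)}]$ carrying $f_i$ to
$f_{\alpha(i)}$. In these coordinates, $\delta$ applies $\beta_i$ to the
$i$th entry and moves it to position $\alpha(i)$. The first bijection does
not affect $p_\delta$, and its $N!$ choices cancel the factor $1/N!$. The
remaining data are chosen independently on the cycles of $\alpha$, so
$T_\alpha$ is a $\boxtimes$-product with one factor for each cycle.

On a cycle $(1\,2\,\cdots\,r)$, the $n_i$ have a common value $n$. The data
are equivalent to arbitrary $\beta_1,\dots,\beta_{r-1}\in\mathfrak{S}_n$, the
product $\beta=\beta_r\cdots\beta_1$, and a structure $f_1$ fixed by $\beta$.
Renumbering the blocks of $\pi_2,\dots,\pi_r$ makes
$\beta_1,\dots,\beta_{r-1}$ the identity, so the permutation of $[n]^r$ is
conjugate to $\beta^{(r)}$. The factor for this cycle is therefore
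\[
  \sum_{n\ge1}\frac{(n!)^{r-1}}{(n!)^r}\sum_{\beta\in\mathfrak{S}_n}
  \fix F[\beta]\;p_{\beta^{(r)}}=I_r(Z_F). \qedhere
\]
\end{proof}

\subsection{Cycle Index of the Species of Prime Graphs}

Write $\exp_\boxtimes$ and $\log_\boxtimes$ for the exponential and
logarithmic series formed with the product $\boxtimes$ and its unit $p_1$.
Give $p_i$ degree $i$. Then $\boxtimes$ multiplies degrees and $I_r$ raises
them to the $r$th power, so the sums below are finite in each degree.

\begin{cor}\label{cor-inverse}
If $F[\emptyset]=F[1]=\emptyset$, then
\[
  Z_{\expcomp{F}}=\exp_\boxtimes\sum_{r\ge1}\frac{I_r(Z_F)}{r},
  \qquad
  Z_F=\sum_{r\ge1}\frac{\mu(r)}{r}\,
      I_r\bigl(\log_\boxtimes Z_{\expcomp{F}}\bigr).
\]
In particular,
\[
  Z_{\mc{P}}=\sum_{r\ge1}\frac{\mu(r)}{r}\,
      I_r\bigl(\log_\boxtimes Z_{\mc{G}^c}\bigr).
\]
\end{cor}

\begin{proof}
The cycle index polynomials of the symmetric groups sum to
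$\exp\sum_r p_r/r$, so Theorem~\ref{thm-cycle} gives the first formula.

Next, $(\beta^{(s)})^{(r)}$ acts on $r$-tuples of $s$-tuples. List the first
entries of all $r$ inner tuples, then their second entries, and so on. The
permutation moves each entry one place along this list, and returns the last
to the front after applying $\beta$. It is thus conjugate to $\beta^{(rs)}$,
and $I_r\circ I_s=I_{rs}$. Consequently
\[
  \sum_{r\ge1}\frac{\mu(r)}{r}\,
      I_r\biggl(\sum_{s\ge1}\frac{I_s(Z_F)}{s}\biggr)
  =\sum_{m\ge1}\frac{I_m(Z_F)}{m}\sum_{r\mid m}\mu(r)=Z_F,
\]
which is the second formula. The third follows from Theorem~\ref{thm-main}.
\end{proof}

\begin{exa}
The part of $Z_{\mc{G}^c}$ of degree $2$ is $c=(p_1^2+p_2)/2$. By
Corollary~\ref{cor-inverse}, the part of $Z_{\mc{G}^c}-Z_{\mc{P}}$ of degree
$4$ is
\[
  \tfrac12\,c\boxtimes c+\tfrac12\,I_2(c)
  =\tfrac18\,(p_1^4+3p_2^2)+\tfrac14\,(p_1^2p_2+p_4).
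\]
This is the cycle index of the $4$-cycle, the only connected graph on four
vertices that is not prime, in agreement with the computation in~\cite{li}.
\end{exa}

\begin{thebibliography}{99}

\bibitem{species-book}
F.~Bergeron, G.~Labelle, and P.~Leroux,
\emph{Combinatorial Species and Tree-like Structures},
Cambridge University Press, 1998.

\bibitem{loops}
T.~Boiko, J.~Cuno, W.~Imrich, F.~Lehner, and C.~E. van de Woestijne,
\emph{The Cartesian product of graphs with loops}, arXiv:1411.6887.

\bibitem{cjt}
C.~C. Chang, B.~J\'onsson, and A.~Tarski,
\emph{Refinement properties for relational structures},
Fund. Math. \textbf{55} (1964), 249--281.

\bibitem{handbook}
R.~Hammack, W.~Imrich, and S.~Klav\v{z}ar,
\emph{Handbook of Product Graphs}, 2nd ed., CRC Press, 2011.

\bibitem{imrich}
W.~Imrich, \emph{Automorphismen und das kartesische Produkt von Graphen},
\"Osterreich. Akad. Wiss. Math.-Natur. Kl. S.-B. II \textbf{177} (1969),
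203--214.

\bibitem{directed}
W.~Imrich and I.~Peterin,
\emph{Cartesian products of directed graphs with loops}, arXiv:1702.05946.

\bibitem{iskander}
A.~A. Iskander, \emph{Strict refinement for direct sums and graphs},
Acta Math. Univ. Comenianae \textbf{68} (1999), 91--110.

\bibitem{li}
J.~Li, \emph{Prime graphs and exponential composition of species},
arXiv:0705.0038.

\bibitem{arith}
M.~Maia and M.~M\'endez,
\emph{On the arithmetic product of combinatorial species},
arXiv:math/0503436.

\bibitem{miller}
D.~J. Miller, \emph{The automorphism group of a product of graphs},
Proc. Amer. Math. Soc. \textbf{25} (1970), 24--28.

\bibitem{palmer}
E.~M. Palmer and R.~W. Robinson,
\emph{Enumeration under two representations of the wreath product},
Acta Math. \textbf{131} (1973), 123--143.

\bibitem{sabidussi}
G.~Sabidussi, \emph{Graph multiplication},
Math. Z. \textbf{72} (1960), 446--457.

\bibitem{tardif}
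C.~Tardif, \emph{Prefibers and the Cartesian product of metric spaces},
Discrete Math. \textbf{109} (1992), 283--288.

\bibitem{vizing}
V.~G. Vizing, \emph{The Cartesian product of graphs} (Russian),
Vy\v{c}isl. Sistemy \textbf{9} (1963), 30--43.

\end{thebibliography}

\end{document}
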